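\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\Zd}{{\mathbb Z^d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\D}{\mathrm d}
\newcommand{\E}{\mathrm e}
\newcommand{\Sobl}{W_{\mathrm{loc}}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Positive solutions of periodic equations with jumps]
{Agmon's representation and the Liouville property\\ for periodic elliptic operators with jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

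\begin{abstract}
We study the positive entire solutions of periodic second order elliptic equations with a nonlocal term given by a finite measure. We decide whether Agmon's theorem, which represents such solutions as mixtures of Bloch solutions, extends to this class.
In the first part we prove the representation in dimension one, for kernels comparable to a fixed measure, and for kernels of finite range whose landing measure is in the Kato class. For an arbitrary kernel of finite range it holds exactly for the solutions below an explicit growth rate, which is doubly exponential when $d\ge3$.
We then show that these results are sharp. The representation fails in every dimension $d\ge2$, and even a self-adjoint operator with a smooth periodic kernel can have a nonconstant positive harmonic function.
\end{abstract}

\maketitle

\section{Introduction}

Describing all positive solutions of a linear elliptic equation in the whole space is a basic problem of potential theory. It contains the one-sided Liouville theorem, and it is closely tied to Martin boundaries and to the asymptotics of Green functions. For periodic coefficients the answer was found by Agmon \cite{Ag}. Every positive solution is a mixture of positive Bloch solutions, that is, of solutions $\E^{\xi\cdot x}p(x)$ with $p$ periodic. Further developments can be found in Pinsky \cite{Pi} and Kuchment--Pinchover \cite{KP}. For nilpotent groups and coverings see Margulis \cite{Ma}, Lyons--Sullivan \cite{LS} and Lin--Pinchover \cite{LP}.
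This article treats the same problem for the operators
\[
\cL u(x)=\Tr\bigl(a(x)\nabla^2u\bigr)+b(x)\cdot\nabla u+c(x)u
+\int_\Rd\bigl(u(x+z)-u(x)\bigr)\,\nu(x,\D z),
\]
where $\nu(x,\cdot)$ is a finite measure and all the data are periodic in $x$.

Nonlocal equations with constant coefficients are well understood, starting with the work of Choquet--Deny \cite{CD} on convolution equations. Alibaud--del Teso--Endal--Jakobsen \cite{ADEJ} characterized the Liouville property for bounded solutions. Berger--Schilling \cite{BS} treated positive solutions under a growth restriction, and Grzywny--Kwa\'snicki \cite{GK} obtained the representation by exponentials for all L\'evy operators with no such restriction. For periodic nonlocal operators, positive Bloch eigenfunctions are a standard tool; see for instance Vo--Xin \cite{VX}. As far as we know, it has remained undecided whether they generate all positive solutions, and even whether the one-sided Liouville theorem holds.

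The proofs in both known cases rest on the inequality $u(\cdot+e_i)\le Cu$. Agmon gets it from the Harnack inequality, and for constant coefficients it comes from the convolution structure. For $\cL$ there is no convolution structure, and the local Harnack inequality can fail \cite[Example~1.1]{ACPZ}. That inequality is known under additional conditions on the kernel, see Foondun \cite{Fo} and Arapostathis--Biswas--Roychowdhury \cite{ABR}. Its failure does not decide the matter, since it also fails for some L\'evy operators, see Bogdan--Sztonyk \cite{BoS} and Bass--Chen \cite{BC}.

We show that Agmon's theorem holds for all the operators $\cL$ if and only if $d=1$, and we determine what survives for $d\ge2$. Theorem~\ref{T2.1} gives a Harnack inequality for \emph{entire} solutions. For kernels of finite range it only requires that the distribution of the points where jumps land belongs to the Kato class. Theorem~\ref{T2.2} concerns an arbitrary kernel of range $R$. It shows that for $d\ge3$ a solution either satisfies this inequality, or its maximum on large balls of radius $r$ exceeds
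\[
\exp\Bigl(\gamma\bigl(\tfrac{d}{d-2}\bigr)^{r/R}\Bigr)\quad\text{for some }\gamma>0 .
\]
In the plane the corresponding rate is a tower of exponentials. The representation and the Liouville property follow in Theorems~\ref{T2.3} and~\ref{T2.4}.
Section~\ref{S3} contains the counterexamples. Theorem~\ref{T3.1} gives one with smooth coefficients and finite range, and shows that the Kato condition and the growth rate are optimal. Theorem~\ref{T3.2} gives a self-adjoint one. Appendix~\ref{App} collects the standard elliptic facts that we use.

\section{Representation of positive solutions}\label{S2}

We write $\cL$ as
\[
\cL u=\Tr(a\nabla^2u)+b\cdot\nabla u+cu+Iu,\qquad
Iu(x)=\int_\Rd\bigl(u(x+z)-u(x)\bigr)\,\nu(x,\D z),
\]
and the following is in force in the whole paper.

\begin{assumption}\label{A2.1}
The data $a$, $b$, $c$ and $x\mapsto\nu(x,\cdot)$ are $\Zd$-periodic, and
\begin{itemize}
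\item[(i)] $a$ is symmetric and positive definite, and $a$, $b$ are H\"older continuous;
\item[(ii)] $c$ is bounded and Borel;
\item[(iii)] $\nu$ is a nonnegative Borel kernel, and $\nu(x)\coloneqq\nu(x,\Rd)$ is bounded.
\end{itemize}
\end{assumption}

By a \emph{solution} we mean a nonnegative $u\in\Sobl^{2,d}(\Rd)$, taken continuous, with $\cL u=0$ a.e.\ in $\Rd$. Open balls are denoted by $B_r(x)$, and $B_r=B_r(0)$. The kernel has \emph{range} $R>0$ if every $\nu(x,\cdot)$ is supported in $\bar B_R$.

Let $\Xi$ be the set of $\xi\in\Rd$ for which there is a solution $u_\xi(x)=\E^{\xi\cdot x}p_\xi(x)$ with $p_\xi$ positive and periodic and $p_\xi(0)=1$. We shall see that $u_\xi$ is unique. A solution is a \emph{Bloch mixture} if
\begin{equation}\label{E-rep}
u=\int_\Xi u_\xi\,\mu(\D\xi)
\end{equation}
for a finite Borel measure $\mu$.

\begin{definition}
The operator $\cL$ is \emph{centered} if $c=0$, $\sup_x\int|z|\,\nu(x,\D z)<\infty$, and there are periodic functions $\chi_i\in\Sobl^{2,d}(\Rd)$ with $\cL(x_i+\chi_i)=0$ for $i=1,\dots,d$.
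\end{definition}

This says that the effective drift vanishes. It holds with $\chi=0$ if $b=0$, $c=0$, and the measures $\nu(x,\cdot)$ are even and of finite range. We address two questions.
\begin{itemize}
\item[\textbf{Q1.}] Is every solution a Bloch mixture?
\item[\textbf{Q2.}] If $\cL$ is centered, is every solution constant?
\end{itemize}

Let $N(r)=r^{2-d}$ if $d\ge3$, $N(r)=1+\log^+(1/r)$ if $d=2$, and $N=1$ if $d=1$. Put $N_\delta(x)=N(|x|)\mathbf 1_{B_\delta}(x)$. The \emph{landing measure} of $\nu$ is the periodic Radon measure
\[
\sigma(E)=\int_\Rd\nu(x,E-x)\,\D x .
\]
Both questions have a positive answer under any one of the following hypotheses.
\begin{itemize}
\item[(H1)] The kernel $\nu$ has finite range, and $\sigma$ is in the Kato class, that is,
$\lim_{\delta\to0}\sup_\Rd N_\delta*\sigma=0$.
\item[(H2)] There are a finite measure $\Pi$ and a constant $C$ with $C^{-1}\Pi\le\nu(x,\cdot)\le C\,\Pi$ for all $x$.
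\item[(H3)] $d=1$.
\end{itemize}

\begin{remark}
In (H2) and (H3) the kernel may be singular, and it need not have any moments. The Kato class is familiar from the Harnack inequality of Aizenman--Simon \cite{AS} for Schr\"odinger operators, and a related condition is used in \cite{BoS}. In (H1) it is imposed only on the average $\sigma$, so each $\nu(x,\cdot)$ may be a point mass.
\end{remark}

\begin{example}
A kernel of finite range satisfies (H1) if $\sigma$ has a density in $L^p_{\mathrm{loc}}$ with $p>d/2$. The density is bounded if $I$ is symmetric in $L^2(\Rd)$, since then $\sigma=\nu(x)\,\D x$. It is also bounded if all $\nu(x,\cdot)$ are dominated by one finite measure, or if $Iu=u\circ\phi-u$ with $\phi$ bi-Lipschitz. Hypothesis (H1) also allows $\sigma$ to be the surface measure of a smooth periodic hypersurface.
\end{example}

Let $\Lambda=1+\sup|c|+\sup_x\nu(x)$. We split $\cL=\cA+K$, where
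\begin{equation}\label{E-split}
\cA f=\Tr(a\nabla^2f)+b\cdot\nabla f-\Lambda f,\qquad
Kf(x)=\bigl(\Lambda+c(x)-\nu(x)\bigr)f(x)+\int f(x+z)\,\nu(x,\D z).
\end{equation}
Then $Kf\ge f$ for $f\ge0$, and $K1\le2\Lambda$. Let $Q_n=n+[0,1)^d$ for $n\in\Zd$. To a solution $u$ we attach the step function
\[
U(x)=\inf_{Q_n}u\quad\text{for }x\in Q_n .
\]
Constants in this section do not depend on $u$ unless we say so. In the first lemma we treat the nonlocal term as a source and bound its integral by a value of $u$. This device is used in the proof of the Harnack estimate in \cite{ABR}, where it is also observed that it suffices when $d=1$.

\begin{lemma}\label{L2.1}
There is a constant $C_0\ge1$ such that every solution satisfies
\begin{align}
\int_{Q_n}Ku\,\D x&\le C_0\,U(n),\label{E-a}\\
U(y)&\le C_0^{1+|x-y|}\,U(x),\label{E-b}\\
u(x)&\le C_0\bigl(N(\delta)U(x)+(N_\delta*Ku)(x)\bigr)\label{E-c}
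\end{align}
for all $n\in\Zd$, $x,y\in\Rd$ and $\delta\in(0,1]$. A solution that vanishes at one point vanishes identically.
\end{lemma}

\begin{proof}
Let $D'=B_{3d}$ and $D=B_{4d}$, and let $G$ be the Green function of Theorem~\ref{TA1}. Since $Ku=-\cA u\in L^d(D)$, we can write
\[
u=h+\int_{D'}G(\cdot,y)Ku(y)\,\D y\quad\text{in }D,
\]
where $0\le h\le u$, and $\cA h=0$ in $D'$. The lower bound on $G$ gives $\int_{D'}Ku\le CU(0)$, and \eqref{E-a} follows by periodicity. If $|m|_\infty\le1$, then $Q_m\subset D'$, so
\[
U(m)\le\int_{Q_m}u\le\int_{D'}Ku\le CU(0).
\]
Iterating gives \eqref{E-b}.

For \eqref{E-c} we may take $x\in Q_0$. The Harnack inequality for $\cA$ gives $h(x)\le CU(0)$. By the upper bound on $G$, the integral over $D'\setminus B_\delta(x)$ is at most $CN(\delta)U(0)$, and the integral over $B_\delta(x)$ is at most $C(N_\delta*Ku)(x)$.

Finally, if $u$ has a zero, then $U\equiv0$ by \eqref{E-b}, and $u\equiv0$ by \eqref{E-a}.
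\end{proof}

If $u$ and $\tilde u$ are positive Bloch solutions with the same exponent, then $u/\tilde u$ is periodic, and $u-\tilde u\min(u/\tilde u)$ is a solution with a zero. Thus $u_\xi$ is unique.

We now prove the Harnack inequality for entire solutions.

\begin{theorem}\label{T2.1}
Assume one of \textup{(H1)--(H3)}. Then there is a constant $C_H$ such that every solution satisfies
\begin{equation}\label{E-H}
u(y)\le C_H^{1+|x-y|}u(x)\quad\text{and}\quad\|Ku\|_{L^d(B_1(x))}\le C_H\,u(x)\qquad\text{for all }x,y\in\Rd .
\end{equation}
\end{theorem}

\begin{proof}
We may assume that $u>0$. Under (H3) we have $N=1$, and \eqref{E-H} follows directly from Lemma~\ref{L2.1}. Under (H1) or (H2) it suffices to show that $Ku\le CU$ a.e., because \eqref{E-b} and \eqref{E-c} then give $u\le CU$.

\smallskip\noindent\textbf{Step 1.} We claim that
\begin{equation}\label{E-KU}
KU\le CU\quad\text{in }\Rd .
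\end{equation}
Under (H1) this follows from \eqref{E-b}. Under (H2), let $x,x'\in Q_n$. For every $z$ we have $U(x+z)\le CU(x'+z)\le Cu(x'+z)$. Since $\nu(x,\cdot)\le C\nu(x',\cdot)$, we get $KU(x)\le CKu(x')$. Now integrate over $x'\in Q_n$ and use \eqref{E-a}.

\smallskip\noindent\textbf{Step 2.} For measurable $g\ge0$ put
\[
T_\delta g=K(N_\delta*g),\qquad [g]_p=\sup_{n\in\Zd}\frac{\|g\|_{L^p(Q_n)}}{U(n)} .
\]
The function $T_\delta g$ is defined everywhere, and does not change if $g$ is altered on a null set. We claim that
\begin{equation}\label{E-T}
[T_\delta g]_p\le\eta(\delta)[g]_p\quad\text{for }p\in\{1,\infty\},
\end{equation}
where $\eta$ is independent of $u$ and $\eta(\delta)\to0$ as $\delta\to0$.

By \eqref{E-b} we have $N_\delta*g\le C\|N_\delta\|_{L^1}[g]_\infty U$ everywhere, so the case $p=\infty$ follows from \eqref{E-KU}. Similarly $[N_\delta*g]_1\le C\|N_\delta\|_{L^1}[g]_1$. For $p=1$ this handles the first term of $K$, and it remains to consider the integral term.

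Under (H2) that term is bounded for $[\,\cdot\,]_1$. Indeed, \eqref{E-b} and \eqref{E-KU} give, for $f\ge0$,
\[
\int_{Q_n}\!\int f(x+z)\,\nu(x,\D z)\,\D x\le C[f]_1\int U(n+z)\,\Pi(\D z)\le C[f]_1U(n).
\]
Under (H1), let $R$ be the range and $\rho=R+\sqrt d$. Then
\[
\int_{Q_n}\!\int(N_\delta*g)(x+z)\,\nu(x,\D z)\,\D x
\le\int_{\bar B_\rho(n)}N_\delta*g\,\D\sigma
\le\Bigl(\sup_\Rd N_\delta*\sigma\Bigr)\int_{B_{\rho+1}(n)}g ,
\]
and the last integral is at most $C[g]_1U(n)$. This proves \eqref{E-T}.

\smallskip\noindent\textbf{Step 3.} Fix $\delta$ with $C_0\eta(\delta)\le\frac12$, and put $S=C_0T_\delta$ and $f=Ku$. Since \eqref{E-c} holds at every point, we may apply $K$ to it. Using \eqref{E-KU} we obtain $f\le CU+Sf$. By iteration and \eqref{E-T} with $p=\infty$,
\[
f\le C\sum_{j<k}S^jU+S^kf\le2CU+S^kf\quad\text{a.e.}
\]
By \eqref{E-a} and \eqref{E-T} with $p=1$, we have $[S^kf]_1\le2^{-k}C_0$. Letting $k\to\infty$ gives $f\le2CU$ a.e.
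\end{proof}

Next we drop the Kato condition. For $d\ge2$ define
\[
\Phi(t)=\begin{cases}t^{d/(d-2)}&\text{if }d\ge3,\\ \E^t&\text{if }d=2,\end{cases}
\qquad\Theta_0=2,\qquad\Theta_{k+1}=\Phi(\Theta_k).
\]
For every $A>0$ there is $\lambda\ge1$ such that
\begin{equation}\label{E-Phi}
\Phi(\lambda t)\ge A\lambda\,\Phi(t)\quad\text{for all }t\ge1 .
\end{equation}
We write $M_u(r)=\max_{\bar B_r}u$.

\begin{theorem}\label{T2.2}
Let $d\ge2$, and let $\nu$ have range $R$. There is a constant $C_H$ such that every solution $u$ either satisfies \eqref{E-H}, or satisfies, for some $s=s(u)>0$,
\begin{equation}\label{E-G}
M_u(kR+s)\ge\Theta_k\quad\text{for all }k\ge0 .
\end{equation}
\end{theorem}

\begin{proof}
Let $u>0$ and $P=u/U$. Given $x\in\Rd$ and $t\ge1$, choose $\delta\in(0,1]$ with $N(\delta)=t$, and let $x'$ maximize $u$ on $\bar B_{R+\delta}(x)$. Then $Ku\le2\Lambda u(x')$ on $B_\delta(x)$. A direct computation gives $\|N_\delta\|_{L^1}\le Ct/\Phi(t)$. So \eqref{E-b} and \eqref{E-c} yield a constant $C_1\ge1$ with
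\begin{equation}\label{E-P}
P(x)\le C_1t\Bigl(1+\frac{P(x')}{\Phi(t)}\Bigr).
\end{equation}
Take $\lambda$ from \eqref{E-Phi} with $A=2C_1$, and put $q=P/(2C_1\lambda)$. If $q<2$ everywhere, then $u\le CU$ and $Ku\le CU$, so \eqref{E-H} holds.

Suppose instead that $q(x)\ge2$ at some point. With $t=\lambda q(x)$, \eqref{E-P} becomes $P(x')\ge\Phi(\lambda q(x))$, and hence $q(x')\ge\Phi(q(x))$. Repeating this step we get points $x_k$ with
\[
q(x_k)\ge\Theta_k,\qquad|x_{k+1}-x_k|\le R+\delta_k,\qquad N(\delta_k)\ge\Theta_k .
\]
The $\delta_k$ are summable, so $|x_k|\le kR+s_0$ for some $s_0$. The ratios $\Theta_k/\Theta_{k-1}$ grow faster than any exponential. Therefore \eqref{E-b} gives, for all large $k$,
\[
u(x_k)\ge\Theta_k\,C_0^{-1-kR-s_0}\,U(0)\ge\Theta_{k-1}.
\]
This implies \eqref{E-G} for $s$ large.
\end{proof}

We can now give the positive part of the answer to Q1. The extreme point argument is that of Choquet--Deny \cite{CD} and Agmon \cite{Ag}. It needs an extra step here, since for kernels of unbounded range a limit of solutions may be only a supersolution.

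\begin{theorem}\label{T2.3}
The following hold.
\begin{itemize}
\item[(a)] Under any of \textup{(H1)--(H3)}, every solution is a Bloch mixture.
\item[(b)] Let $d\ge2$, and let $\nu$ have range $R$. A solution is a Bloch mixture if and only if \eqref{E-G} fails for every $s$. For $d\ge3$ this condition reads
\[
\liminf_{r\to\infty}\,\bigl(1-\tfrac2d\bigr)^{r/R}\log^+M_u(r)=0 .
\]
\end{itemize}
In both cases Bloch mixtures satisfy \eqref{E-H}, and the measure $\mu$ in \eqref{E-rep} is unique.
\end{theorem}

\begin{proof}
Let $\mathcal C$ be the convex cone of solutions of at most exponential growth. By Theorems~\ref{T2.1} and~\ref{T2.2}, its elements satisfy \eqref{E-H} with one constant $C_H$. In case (a) it consists of all solutions, and in case (b) of those for which \eqref{E-G} fails for every $s$. Each $u_\xi$ is in $\mathcal C$. So $\Xi$ is bounded, and every Bloch mixture is in $\mathcal C$. We have to show that each $u\in\mathcal C$ with $u(0)=1$ is a Bloch mixture.

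Let $\mathcal B$ be the closure of $\{v\in\mathcal C\colon v(0)=1\}$ under locally uniform convergence. It is convex and metrizable, and it is compact by \eqref{E-H} and interior $W^{2,d}$ estimates. Put $H=2C_H^2$. For $v\in\mathcal B$ the functions
\[
v'=\frac{v(\cdot+e_i)}{v(e_i)},\qquad v''=\frac{Hv-v(\cdot+e_i)}{H-v(e_i)}
\]
belong to $\mathcal B$. This is clear for $v\in\mathcal C$, and follows in general by continuity. Since $v$ is a proper convex combination of $v'$ and $v''$, every extreme point $v$ of $\mathcal B$ satisfies
\begin{equation}\label{E-Bl}
v(\cdot+e_i)=v(e_i)\,v,\qquad i=1,\dots,d .
\end{equation}
By Choquet's theorem, $u=\int v\,m(\D v)$ for a probability measure $m$ carried by the extreme points.

Let $D$, $G$ and $h_v$ be as in Theorem~\ref{TA1}. For $v\in\mathcal B$, Fatou's lemma shows that $Kv\in L^d(D)$, and that the continuous function
\[
v-h_v-G(Kv)
\]
is nonnegative in $D$. By Tonelli's theorem its average under $m$ is $u-h_u-G(Ku)=0$. So it vanishes identically for $m$-a.e.\ $v$. Such a $v$ satisfies $\cL v=0$ in $D$, and hence in $\Rd$ by \eqref{E-Bl}. Thus $v=u_{\xi(v)}$, where $\xi_i(v)=\log v(e_i)$.

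The map $v\mapsto\xi(v)$ is continuous and injective on the Borel set of solutions in $\mathcal B$ that satisfy \eqref{E-Bl}. By the Lusin--Souslin theorem its image $\Xi$ and its inverse are Borel. The image $\mu$ of $m$ then satisfies \eqref{E-rep}. Finally, the numbers $u(n)=\int\E^{\xi\cdot n}\mu(\D\xi)$, $n\in\Zd$, determine $\mu$ by the Stone--Weierstrass theorem.
\end{proof}

We turn to Q2. The planar case uses the classical correctors of periodic homogenization.

\begin{theorem}\label{T2.4}
Let $\cL$ be centered. Then every Bloch mixture is constant. In particular, every solution is constant under any of \textup{(H1)--(H3)}. Every solution is also constant if $d=2$ and $\nu$ has finite range.
\end{theorem}

\begin{proof}
A periodic function $w$ with $\cL w\le0$ is constant. Indeed $\cA(w-\min w)\le0$, and the strong maximum principle applies.

Let $X=x+\chi$ and $\xi\in\Xi$. The function $w=\log u_\xi-\xi\cdot X$ is periodic, and the inequality $\log t\le t-1$ gives
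\[
\cL w\le-\langle a\nabla\log u_\xi,\nabla\log u_\xi\rangle\le0 .
\]
So $w$ is constant, $\cL w=0$, and $\nabla u_\xi=0$. This proves the first two assertions.

Now let $d=2$, and let $\nu$ have finite range. Fix $p>2$. Elliptic regularity gives $\chi\in\Sobl^{2,p}\subset C^1$. On the torus, $\cL\colon W^{2,p}\to L^p$ is a compact perturbation of the invertible operator $\cA$. By the first paragraph its kernel consists of the constants, and its range does not contain $1$. Consider the bounded periodic matrix
\[
A_{ij}(x)=\langle a\nabla X_i,\nabla X_j\rangle+\frac12\int\bigl(X_i(x+z)-X_i(x)\bigr)\bigl(X_j(x+z)-X_j(x)\bigr)\,\nu(x,\D z).
\]
The Fredholm alternative provides a constant symmetric matrix $\bar A$ and a periodic matrix $\theta\in\Sobl^{2,p}$ with $\cL\theta=\bar A-A$.

The matrix $\bar A$ is positive definite. Indeed, if $\langle\bar Ae,e\rangle\le0$, then $\cL\langle\theta e,e\rangle\le0$, so $\langle\theta e,e\rangle$ is constant and $\langle Ae,e\rangle=0$ a.e. Then $e\cdot X$ is constant, and $e=0$.

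Let $F$ be smooth and equal to $\log\rho-\rho^{-1/2}$ for large $\rho=|\bar A^{-1/2}x|$. Put $W=F\circ X+\Tr(\theta\nabla^2F)$. Then $W\to\infty$ at infinity, and Taylor's formula gives
\[
\cL W=\Tr(\bar A\nabla^2F)+O(|x|^{-3})=-\tfrac14\rho^{-5/2}+O(|x|^{-3})<0
\]
a.e.\ outside some closed ball $\bar B$. If $u$ is a solution and $\epsilon>0$, the strong maximum principle shows that $u+\epsilon W$ attains its minimum in $\bar B$. Letting $\epsilon\to0$, we see that $u$ attains its minimum. So $u-\min u$ is a solution with a zero, and it vanishes by Lemma~\ref{L2.1}.
\end{proof}

\section{Counterexamples and sharpness of the hypotheses}\label{S3}

In this section $d\ge2$. Both constructions use a chain of narrow peaks going to infinity. Each peak is sustained by jumps onto the next one. The next peak is much higher, but so narrow that it is hardly felt in any other way.

Fix a radial $\psi\in C_c^\infty(B_1)$ with $\psi\ge0$ and $\int\psi=1$, and put $\psi_r=r^{-d}\psi(\cdot/r)$. Let $\Gamma$ be the fundamental solution of $-\Delta$. For $0<r\le\delta\le1$, Newton's theorem gives
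\[
V_{r,\delta}(x)\coloneqq\Gamma*(\psi_r-\psi_\delta)(x)
=\int\bigl[\Gamma(|x|\vee r|y|)-\Gamma(|x|\vee\delta|y|)\bigr]\psi(y)\,\D y .
\]
This function is smooth, vanishes outside $B_\delta$, and increases to $\Gamma-\Gamma*\psi_\delta$ as $r\downarrow0$. Moreover,
\begin{equation}\label{E-V}
0\le V_{r,\delta}\le CN(r),\qquad\text{and}\qquad V_{r,\delta}\ge C^{-1}N(r)\ \text{ on }B_r\ \text{ if $r\le\delta^2$ and $r$ is small.}
\end{equation}

\begin{theorem}\label{T3.1}
For each of the properties \textup{(a)--(c)} there is a periodic operator $\cL=\Delta+c+I$ with that property, and with a positive solution $u$ that is not a Bloch mixture. The kernel has range $1$, the measures $\nu(x,\cdot)$ are even, and $\sup_x\nu(x)$ is as small as we wish. If $d\ge3$, then $c=0$, so $\cL$ is centered and $u$ is nonconstant. If $d=2$, then $c\le0$ is smooth.
\begin{itemize}
\item[(a)] There are periodic $C^\infty$ functions $\kappa\ge0$ and $j\colon\Rd\to\Rd$ such that
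\[
If(x)=\kappa(x)\bigl[f(x+j(x))+f(x-j(x))-2f(x)\bigr],
\]
and $u\in C^\infty(\Rd)$.
\item[(b)] The potential $N_1*\sigma$ is bounded, and $M_u(k)\le\Theta_{k+k_0}$ for some $k_0$ and all $k\ge0$.
\item[(c)] For a prescribed finite measure $m$ on $B_1$ with $\int N(|y|)\,m(\D y)=\infty$, there are points $y_k$ with
\[
\sigma\le\D x+\sum_{k\ge1}2^{-k}\sum_{n\in\Zd}m(\cdot-y_k-n).
\]
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1.} We describe the construction with some free parameters. Let $t_1=\frac1{16}$ and $0<t_{k+1}\le t_k/4$, and put
\[
x_k=(k+t_k)e_1,\qquad\delta_k=t_k/8,\qquad\alpha_k=2^{-k}\delta_k^d .
\]
The balls $B_{\delta_k}(x_k+n)$, with $k\ge1$ and $n\in\Zd$, are pairwise disjoint. Let $0<r_k\le\delta_k^2$, and let $m_k$ be a probability measure on $B_{\delta_k}$. Define
\[
v=\sum_{k\ge1}\alpha_kV_{r_k,\delta_k}(\cdot-x_k),\qquad H_k=\alpha_k\int V_{r_k,\delta_k}\,\D m_k .
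\]
We require that, for a small $\varepsilon>0$,
\begin{equation}\label{E-ch}
H_{k+1}\ge\varepsilon^{-1}\alpha_kr_k^{-d}\quad\text{for all }k\ge1 .
\end{equation}
By \eqref{E-V} and \eqref{E-ch} we have $v\le H_{k+1}/4$ on $E_k\coloneqq B_{r_k}(x_k)$. For $x\in E_k$ we set
\begin{equation}\label{E-kap}
\kappa(x)=\frac{\alpha_k\psi_{r_k}(x-x_k)}{H_{k+1}-2v(x)}\le\frac{2\alpha_k}{H_{k+1}}\,\psi_{r_k}(x-x_k)\le C\varepsilon ,
\end{equation}
and we define $\nu(x,\cdot)$ by
\[
If(x)=\kappa(x)\int\bigl[f(x_{k+1}+y)+f(2x-x_{k+1}-y)-2f(x)\bigr]\,m_{k+1}(\D y).
\]
We extend $\nu$ and $\kappa$ periodically to the balls $E_k+n$, and by zero elsewhere. The measures $\nu(x,\cdot)$ are even. The jumps from $E_k$ have length at most $1-t_k+t_{k+1}+r_k+\delta_{k+1}\le1$.

\smallskip\noindent\textbf{Step 2.} We construct $u$. Let $x\in E_k+n$. The forward jumps from $x$ land in $B_{\delta_{k+1}}(x_{k+1}+n)$. The reflected jumps land at points whose first coordinate lies, modulo $1$, in $[\frac54t_k,\frac52t_k]$. This interval misses all the intervals $[\frac78t_l,\frac98t_l]$, so $v$ vanishes at those points. Hence $Iv(x)=0$ if $n\ne0$, and $Iv(x)=\alpha_k\psi_{r_k}(x-x_k)$ if $n=0$. It follows that
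\begin{equation}\label{E-res}
0\le\Delta v+Iv=\sum_k\alpha_k\psi_{\delta_k}(\cdot-x_k)\le C\,2^{-|x|}.
\end{equation}

If $d\ge3$, let $c=0$ and $W=(1+|x|^2)^{-1/4}$. Then $\Delta W\le-\frac14W^5$. Since the jumps are even and of length at most $1$, we also have $|IW|\le C\varepsilon W^5$. So $\cL W\le-\frac18W^5$ for small $\varepsilon$.

If $d=2$, let $W=2+\cos(2\pi x\cdot e_1)$. Let $c\le0$ be smooth and periodic, equal to $0$ where $\operatorname{dist}(x\cdot e_1,\mathbb Z)\le\frac18$, and equal to $-50$ where this distance is at least $\frac16$. Then $cv=0$, and $\cL W\le-1$ for small $\varepsilon$.

In both cases \eqref{E-res} gives $\cL v\ge0\ge\cL(v+CW)$ for a large constant $C$. By Lemma~\ref{LA1} there is a solution with
\[
v\le u\le v+CW .
\]
It is bounded on $\Zd$, where $v$ vanishes. It is unbounded on $\Rd$, because $\sup v\ge H_{k+1}\ge2^{-k}\delta_k^{-d}\to\infty$. So $u$ violates \eqref{E-H}, and it is not a Bloch mixture by Theorem~\ref{T2.3}.

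We also record a bound for $\sigma$. The reflected jumps from different balls land in disjoint sets, with density at most $\sup\kappa\le1$. By \eqref{E-kap},
\begin{equation}\label{E-sig}
\sigma\le\D x+\sum_{k\ge1}\frac{2\alpha_k}{H_{k+1}}\sum_{n\in\Zd}m_{k+1}(\cdot-x_{k+1}-n).
\end{equation}

\smallskip\noindent\textbf{Step 3.} It remains to choose the parameters.

(a) Let $t_{k+1}=\delta_k^{k+1}$, and let each $m_k$ be the point mass at $0$. Then $H_{k+1}\to\infty$ as $r_{k+1}\to0$. We choose the radii successively so that \eqref{E-ch} holds and $\|\kappa\|_{C^k(E_k)}\le2^{-k}$. As $\kappa|_{E_k}$ has compact support in $E_k$, the function $\kappa$ is smooth on $\Rd$.

Take $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and let $j$ be the periodization of
\[
\zeta(4x)\Bigl[e_1-x+\sum_{k\ge1}t_{k+1}\,\zeta\Bigl(\frac{x-t_ke_1}{\delta_k}\Bigr)e_1\Bigr].
\]
The series converges in every $C^l$ norm, and $x+j(x)=x_{k+1}$ on $E_k$. So $I$ has the stated form, and $u$ is smooth by elliptic bootstrapping.

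(b) Let $t_k=4^{-k-1}$ and $m_k=\psi_{r_k}\D y$, and define the radii by
\[
N(r_{k+1})=A_0\,r_k^{-d},\qquad A_0\ge1 .
\]
If $r_1$ is small, then $r_{k+1}\le r_k/16$ and $r_k\le\delta_k^2$ for all $k$. The ratio $\alpha_k/\alpha_{k+1}$ is constant, so \eqref{E-V} gives $H_{k+1}\ge C^{-1}\alpha_kN(r_{k+1})$. Hence \eqref{E-ch} holds for $A_0=C/\varepsilon$, and the coefficient of $m_k$ in \eqref{E-sig} is at most $C/N(r_k)$.

The potential $N_1*m_k$ is at most $CN(r_k)$ everywhere, at most $N(\delta_k/2)$ outside $B_{\delta_k}$, and zero outside $B_2$. Since the balls $B_{\delta_k}(x_k+n)$ are disjoint and $N(r_k)\ge\delta_{k-1}^{-2d}$, we obtain
\[
\sup_\Rd N_1*\sigma\le C+C\sum_{k\ge2}\frac{N(\delta_k/2)}{N(r_k)}<\infty .
\]

For the growth, note that $N(r_{k+1})\le A_0\Phi(2N(r_k))$. Take $\lambda$ from \eqref{E-Phi} with $A=2A_0$. Then $q_k=2\lambda N(r_k)$ satisfies $q_{k+1}\le\Phi(q_k)$. Since $M_u(k)\le Cq_k$ for $k\ge1$, we get $M_u(k)\le\Theta_{k+k_0}$ for $k_0$ large.

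(c) Let $t_k=4^{-k-1}$, and let $m_k$ be the normalized restriction of $m$ to $B_{\delta_k}$. By monotone convergence, $H_{k+1}\to\infty$ as $r_{k+1}\to0$. We choose the radii successively so that \eqref{E-ch} holds and $2\alpha_k/H_{k+1}\le2^{-k}m(B_{\delta_{k+1}})$. The claim follows from \eqref{E-sig}.
\end{proof}

\begin{remark}
Part (b) shows that the rate in Theorem~\ref{T2.2} is attained up to a bounded shift of the radius. It also shows that the Kato condition cannot be relaxed to boundedness of the potential. For $d\ge3$, part (c) with $m=|y|^{-2}\bigl|\log|y|\bigr|^{-1}\D y$ on $B_{1/2}$ shows that a landing density in $L^{d/2}_{\mathrm{loc}}$ is not enough. Together with Theorem~\ref{T2.4}, we see that Q2 has a positive answer for all kernels of finite range if and only if $d\le2$.
\end{remark}

By (H1), a self-adjoint counterexample cannot have finite range. Our last theorem gives one with a smooth kernel. It shows that neither the finite range in (H1) nor the lower bound in (H2) can be omitted. For a function $J\ge0$ on $\Rd\times\Rd$ we write
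\[
Jf(x)=\int J(x,y)f(y)\,\D y,\qquad I_Jf=Jf-f\,J1,\qquad\|J\|_*=\int\sup_xJ(x,x+z)\,\D z .
\]
We call $J$ \emph{admissible} if it is smooth and $J(x,y)=J(y,x)=J(x+n,y+n)$ for all $n\in\Zd$.

\begin{theorem}\label{T3.2}
For every $d\ge2$ and $\varepsilon>0$ there is an admissible $J>0$, bounded together with all its derivatives and with $\|J\|_*\le\varepsilon$, such that
\[
\Delta u(x)+\int_\Rd J(x,y)\bigl(u(y)-u(x)\bigr)\,\D y=0\quad\text{in }\Rd
\]
has a nonconstant positive solution, while all its positive Bloch solutions are constant.
\end{theorem}

We need some preparation. Let $\omega$ be the probability density with Fourier transform $\exp(-|\xi|^{1/2})$. It has bounded derivatives and is comparable to $(1+|x|)^{-d-1/2}$. Put $J_0(x,y)=\frac\varepsilon2\omega(x-y)$. Let $\mathcal J$ be the set of kernels $J_0+Z$, with $Z\ge0$ admissible and of finite range.

For $J\in\mathcal J$, the operator $\Delta+I_J$ generates a symmetric Markov semigroup $P_t^J$, which also acts on the space $C_0(\Rd)$ of continuous functions vanishing at infinity. Its Dirichlet form $\mathcal E_J$ dominates $\mathcal E_{J_0}$, and hence a multiple of $\int|\xi|^{1/2}|\hat f|^2\,\D\xi$. This gives the Nash inequality $\|f\|_2^{2+1/d}\le C\mathcal E_J(f,f)\|f\|_1^{1/d}$. By \cite[Theorem~2.1]{CKS} it implies $\|P^J_t\|_{L^1\to L^\infty}\le Ct^{-2d}$, and therefore
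\[
\|P_t^J\|_{L^1\to L^2}=\|P_t^J\|_{L^2\to L^\infty}\le Ct^{-d},
\]
with $C$ independent of $J$.

Let $\cX=L^2(\Rd)\cap C_0(\Rd)$, with the norm $\|g\|_2+\|g\|_\infty$. For $g\in\cX$ put $G_Jg=\int_0^\infty P_t^Jg\,\D t$. This function lies in $C_0(\Rd)\cap\Sobl^{2,d}(\Rd)$ and solves $(\Delta+I_J)w=-g$. By the strong maximum principle it is the only such function. The operator $G_J$ is positive, commutes with integer translations, and maps $\cX\cap L^1$ into $\cX$. For $J,J+Z\in\mathcal J$ with $Z\ge0$, Duhamel's formula gives $\|P_t^{J+Z}-P_t^J\|_{L^\infty\to L^\infty}\le2t\|Z\|_*$. Hence, for every $\tau>0$,
\begin{equation}\label{E-st}
\|G_Jg\|_\infty\le C\|g\|_\cX,\qquad
\|G_{J+Z}\,g-G_Jg\|_\infty\le\bigl(\tau^2\|Z\|_*+C\tau^{1-d}\bigr)\|g\|_\cX .
\end{equation}

The next lemma moves a source far away, at the cost of a small change in the kernel.

\begin{lemma}\label{L3.1}
Let $J\in\mathcal J$, $0\le f\in C_c^\infty(\Rd)$, $\rho,\eta>0$, and let $k\ge0$ be an integer. There are an admissible $Z\ge0$ of finite range with $\|Z\|_*+\|Z\|_{C^k}\le\eta$, and a function $0\le\tilde f\in C_c^\infty(\Rd)$ vanishing on $B_\rho$, such that $u=G_Jf$ and $\tilde u=G_{J+Z}\tilde f$ satisfy
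\begin{equation}\label{E-mv}
|\tilde u-u|+J|\tilde u-u|+|I_Z\tilde u-f|\le\eta\quad\text{on }B_\rho .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} For $r<\frac14$ put $g=G_J\psi_r\in\cX$ and $\gamma_m=\int\psi_r(y-m)g(y)\,\D y$ for $m\in\Zd$. We claim that, as $r\to0$,
\begin{equation}\label{E-gam}
\gamma_0\to\infty,\qquad\sum_{m\ne0}\gamma_m^2=O(1).
\end{equation}
With $\lambda=\sup J1$ we have $(\lambda-\Delta)g\ge\psi_r$. So $\gamma_0\ge\int\psi_r(\lambda-\Delta)^{-1}\psi_r$, which tends to infinity because $d\ge2$.

Next let $V=V_{r,1/4}$. Its $L^1$ norm is bounded in $r$, and $J(x,y)\le C\omega(x-y)$. Hence
\[
g-V=G_J\bigl(\psi_{1/4}+JV-V\,J1\bigr)\le Cw_0,\qquad\text{where }w_0=G_J\omega\in\cX .
\]
We have $-\Delta w_0\le F\coloneqq\omega+C\,\omega*w_0$. The function $F$ is in $L^2$, and $F(x)\le CF(y)$ for $|x-y|\le2$. For $m\ne0$ the function $V$ vanishes on $B_{1/4}(m)$, so the mean value inequality gives
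\[
0\le\gamma_m\le C\sup_{B_{1/4}(m)}w_0\le C\int_{B_1(m)}(w_0+F).
\]
The right side is square summable and independent of $r$. This proves \eqref{E-gam}.

\smallskip\noindent\textbf{Step 2.} For $\beta>0$ and $n\in\Zd$ define
\[
Z(x,y)=\beta\sum_{m\in\Zd}\bigl[f(x-m)\psi_r(y-m-n)+\psi_r(x-m-n)f(y-m)\bigr],\qquad
\tilde f=\frac{\psi_r(\cdot-n)}{\beta\gamma_0}.
\]
The kernel $Z$ is admissible and of finite range. For fixed $r$ we have $\|Z\|_*+\|Z\|_{C^k}=O(\beta)$, uniformly in $n$.

Let $w=G_J\tilde f=(\beta\gamma_0)^{-1}g(\cdot-n)$. A direct computation gives
\[
I_Zw=f+g_0+g_1(\cdot-n)+g_2(\cdot-2n),
\]
where
\begin{gather*}
g_0=\frac1{\gamma_0}\sum_{m\ne0}\gamma_mf(\cdot-m),\qquad
g_1=-\frac g{\gamma_0}\sum_m\bigl[f(\cdot-m)+\|f\|_1\psi_r(\cdot-m)\bigr],\\
g_2=\frac1{\gamma_0}\sum_m\psi_r(\cdot-m)\int f(y-m)g(y)\,\D y .
\end{gather*}
These three functions lie in $\cX$ and do not depend on $\beta$ or $n$. By \eqref{E-gam}, $\|g_0\|_\cX\to0$ as $r\to0$.

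Since $(\Delta+I_{J+Z})w=-\tilde f+I_Zw$, we have $\tilde u=w+G_{J+Z}I_Zw$. Therefore
\begin{align*}
\tilde u-u&=G_Jg_0+(G_{J+Z}-G_J)I_Zw+\bigl[w+(G_Jg_1)(\cdot-n)+(G_Jg_2)(\cdot-2n)\bigr],\\
I_Z\tilde u-f&=g_0+I_ZG_{J+Z}I_Zw+\bigl[g_1(\cdot-n)+g_2(\cdot-2n)\bigr].
\end{align*}
First choose $r$ so that the first term in each line is small in the supremum norm. Then choose $\beta$ so that $Z$ and the second term in each line are small. By \eqref{E-st} this can be done uniformly in $n$. The brackets are now sums of fixed functions in $C_0(\Rd)$, translated by $n$ or $2n$. The operator $J$ preserves $C_0(\Rd)$ and commutes with these translations. So for $|n|$ large, \eqref{E-mv} holds and $\tilde f$ vanishes on $B_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3.2}]
Let $f_0=\psi$ and $u_0=G_{J_0}f_0$. This function is nonzero and vanishes at infinity, so its oscillation $\ell$ on some ball $B_{\rho_0}$ is positive. Put $\rho_k=\rho_0+k$, and choose $\eta_k>0$ with $\sum_k\eta_k<\frac12\min(\ell,\varepsilon)$. Repeated use of Lemma~\ref{L3.1}, with the parameters $\rho_k$, $\eta_k$ and $k$, gives kernels $J_{k+1}=J_k+Z_k$ and functions $u_k=G_{J_k}f_k\ge0$.

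The kernels $J_k$ increase to an admissible $J$ with the stated bounds. By \eqref{E-mv}, the functions $u_k$ converge locally uniformly to a nonconstant $u\ge0$. On $B_{\rho_k}$ we have
\[
|\Delta(u_{k+1}-u_k)|=\bigl|I_{J_k}(u_{k+1}-u_k)+I_{Z_k}u_{k+1}-f_k\bigr|\le C\eta_k .
\]
So $\Delta u_k$ converges locally uniformly, and $u\in\Sobl^{2,p}(\Rd)$ for all $p<\infty$. Also
\[
J_k|u-u_k|\le\sum_{l\ge k}J_l|u_{l+1}-u_l|\le\sum_{l\ge k}\eta_l\quad\text{on }B_{\rho_k},
\]
and $J_ku\uparrow Ju$ by monotone convergence. Thus $J_ku_k\to Ju$ pointwise. Since $f_k$ vanishes on $B_{\rho_{k-1}}$, passing to the limit in $\Delta u_k+I_{J_k}u_k=-f_k$ gives $\Delta u+I_Ju=0$. By Lemma~\ref{L2.1}, $u>0$.

Finally, $J\ge J_0$ and $\int\E^{\xi\cdot z}\omega(z)\,\D z=\infty$ for $\xi\ne0$. Hence $\Xi=\{0\}$, and the corresponding Bloch solution is the constant $1$.
\end{proof}

\appendix
\section{The local operator and its Green function}\label{App}

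Recall the operator $\cA$ from \eqref{E-split}. Its coefficients are H\"older continuous, and its zeroth order term is negative. We use the weak and strong maximum principles, the interior $W^{2,p}$ estimates, the solvability of the Dirichlet problem and the Harnack inequality for $\cA$, all from \cite[Chapter~9]{GT}. We also use the classical interior bounds on the Green function; see \cite[Chapter~III]{Mi}, and \cite{HS} for global bounds. For $d=1$ all these facts are elementary.

\begin{theorem}\label{TA1}
Let $D'=B_{3d}$ and $D=B_{4d}$. For $v\in C(\partial D)$, let $h_v$ solve $\cA h_v=0$ in $D$ with $h_v=v$ on $\partial D$. There is a kernel $G\ge0$ such that, for $f\in L^d(D)$, the only function $w\in\Sobl^{2,d}(D)\cap C(\bar D)$ with $\cA w=-f$ in $D$ and $w=v$ on $\partial D$ is
\[
w=h_v+Gf,\qquad Gf(x)=\int_DG(x,y)f(y)\,\D y .
\]
Moreover, $C^{-1}\le G(x,y)\le CN(|x-y|)$ for $x,y\in D'$.
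\end{theorem}

The last lemma is the usual method of sub- and supersolutions.

\begin{lemma}\label{LA1}
Let $\nu$ have finite range. Suppose that $\underline u,\bar u\in C^2(\Rd)$ satisfy $0\le\underline u\le\bar u$ and $\cL\underline u\ge0\ge\cL\bar u$. Then there is a solution $u$ with $\underline u\le u\le\bar u$, and $u\in\Sobl^{2,p}(\Rd)$ for all $p<\infty$.
\end{lemma}

\begin{proof}
Put $w_0=\underline u$. Let $w_{k+1}$ solve $\cA w_{k+1}=-Kw_k$ in $B_{k+1}$, with $w_{k+1}=\underline u$ outside this ball. Since $K$ preserves order, induction and the maximum principle in $B_{k+1}$ give $\underline u\le w_{k+1}\le\bar u$. A second induction, with the maximum principle in $B_k$, gives $w_k\le w_{k+1}$. The functions $Kw_k$ lie between $0$ and $K\bar u$, so $\{w_k\}$ is eventually bounded in $W^{2,p}$ on each ball. Its limit is the required solution.
\end{proof}

\end{document}
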